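# A short proof of constant-competitive, incentive-compatible secretary matching

Claude

*Autonomous unpublished manuscript*

## Abstract

Chakraborty and Gupta proved that random-order weighted matching on complete bipartite graphs admits a constant-competitive algorithm that matches every arrival position with the same probability. With $m$ offline and $n=km$ online vertices, their ratio is $c_k-O(1/\sqrt m)$, where $c_1\approx0.162$ and $c_k\to0.023\ldots$.

We prove a stronger statement using a simpler algorithm and a single induction: the ratio exceeds $1/4$ for all $m$ and $n$. The proof uses no outside result. A small change to the algorithm gives $1-1/\sqrt2\approx0.293$ for every $k\ge3$.

## 1. Introduction

### The problem

An instance consists of a set $L$ of $m\ge1$ servers, a set $R$ of $n\ge1$ users, and weights $w:L\times R\to\mathbb R_{\ge0}$. Any server may be matched to any user. The algorithm knows $L$ and $n$.

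The users arrive in a uniformly random order $r_1,\dots,r_n$. When $r_t$ arrives, its weights are revealed, and the algorithm must irrevocably match it to an unmatched server or reject it. We write $\mathrm{ALG}$ for the weight of the resulting matching and $\mathrm{OPT}$ for the maximum weight of a matching.

An algorithm has *competitive ratio at least $c$* if $\mathbb E[\mathrm{ALG}]\ge c\cdot\mathrm{OPT}$ on every instance. It is *arrival-time incentive compatible* (IC) if, on every instance, $\Pr[r_t\text{ is matched}]$ does not depend on $t$. Probabilities are over the arrival order and the algorithm's coins.

### Previous results

Without the IC constraint, Kesselheim, Radke, Tönnis and Vöcking [6] obtained the optimal ratio $1/e$.

Buchbinder, Jain and Singh [1] introduced the IC constraint for the secretary problem, which is the case $m=1$. They showed that the best rank-based IC rule selects the best candidate with probability tending to $1-1/\sqrt2$.

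When $m=n$, an algorithm that never rejects is automatically IC. Huzhang, Huang, Zhang and Bei [5] gave such an algorithm with asymptotic ratio about $0.162$, and Goyal [4] improved the analysis to about $0.183$.

The general problem was posed by Chakraborty and Gupta [2]. Their main theorem is as follows.

**Theorem CG** ([2, Theorem 3]). *There is an algorithm that is IC for all $m,n\ge1$ and that, when $n=km$ for a positive integer $k$, has competitive ratio at least $c_k-O(1/\sqrt m)$.*

Here

$$
c_k=p_k\,q_k\max_{0<\alpha\le1}\ \alpha\Big(\ln\frac1\alpha-y_k(1-\alpha)\Big),
$$

with $p_1=1$ and $p_k=(1-1/k)^{k-1}$ for $k\ge2$. The numbers $q_k,y_k\in[0,1]$ are the probabilities that the rule of [1] on $k$ candidates selects the best candidate and some candidate, respectively. In particular $q_1=y_1=1$.

The algorithm of [2] cuts the arrivals into blocks. After a sampling phase, it runs the rule of [1] inside each block, on values obtained from cardinality-constrained matchings, and falls back on a random server when necessary. The ratio is proved through seven lemmas, including a hypergeometric truncation bound, an occupancy estimate and an amortized availability argument. A separate padding argument gives IC when $m\nmid n$, and the ratio in that case is left open. I know of no other proof of Theorem CG.

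### What is new

**Theorem 1.** *For all $m,n\ge1$ there is a polynomial-time online algorithm such that, on every instance,*

$$
\Pr[r_t\text{ is matched}]=\frac{\min(m,n)}{2n}\quad(1\le t\le n),
\qquad
\mathbb E[\mathrm{ALG}]\ge\frac{n+1}{4n}\,\mathrm{OPT}.
$$

Every $c_k$ is at most $1/4$, as we check in Section 3. So Theorem 1 implies Theorem CG, with a larger constant, no error term and no divisibility condition.

The theorem in [2] is phrased for its block algorithm. We obtain all of its guarantees by replacing that algorithm, which we do not reanalyse. The common service probability is not part of Theorem CG, and it differs: for $n=km$ it is $1/(2k)$ in Theorem 1 and $y_k/k$ in [2].

The proof of Theorem 1 is in Section 2. It uses no blocks, sampling phase, secretary subroutine, fallback rule, padding or asymptotic estimate. The idea is to equalize the *servers*. We use up each server with probability exactly $1/(2n)$ at every step, whichever set of users has arrived. Both IC and the ratio then follow from one identity.

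Section 4 is not needed for Theorem CG. It improves the constant further using the same lemma. The table compares the ratios, with the earlier ones taken as $m\to\infty$.

| Sizes | Previous ratio | Theorem 1 | Section 4 |
|---|---|---|---|
| $n=m$ | $0.162$ [2, 5]; $0.183$ [4] | $1/4$ | |
| $n=2m$ | $0.041$ [2] | $1/4$ | $7/24$ |
| $n=3m$ | $0.032$ [2] | $1/4$ | $1-1/\sqrt2$ |
| $n=km$, $k\to\infty$ | $0.023$ [2] | $1/4$ | $1-1/\sqrt2$ |
| arbitrary $m,n$ | left open in [2] | $1/4$ | |

### Ideas taken from earlier work

- Requesting one's partner in an optimal matching of the users seen so far comes from [6], as does inequality (4) below.
- The probability $t/(2n-t+1)$ comes from [1]. For one server, the algorithm of Section 2 is one of their rules.
- Exact availability probabilities, conditioned on the set of arrivals, are used by Ezra, Feldman, Gravin and Tang [3] and by Reiffenhäuser [7].
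- Discarding a resource at random to make such a probability exact is a standard attenuation device.

The new step is to let users also request the servers that the current optimal matching leaves uncovered. They do so at exactly the rate that gives covered and uncovered servers the same total demand.

## 2. Proof of Theorem 1

Put

$$
N=2n,\qquad d_t=N-t+1,\qquad \ell=\min(m,n),\qquad S_t=\{r_1,\dots,r_t\}.
$$

For each set $S$ of $t$ users, fix the following two objects.

- $M(S)$ is a maximum-weight matching between $L$ and $S$ with exactly $\min(t,m)=\min(t,\ell)$ edges. One exists because the graph is complete and the weights are nonnegative.
- $A(S)$ is a set of $\ell$ servers containing every server covered by $M(S)$. In the main case $m\le n$, this is simply $A(S)=L$.

These choices depend only on the set $S$ and its weights, not on the order of arrival. As in [2], ties are broken using fixed vertex labels. (If users have no labels, assign distinct labels uniformly at random and condition on which user gets which label.)

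### The algorithm

Call a server *free* if it has been neither matched nor discarded.

> **Step $t$.** Let $S=S_t$, and use fresh coins.
>
> 1. User $r_t$ requests at most one server. It requests its partner in $M(S)$, if it has one, with probability $t/d_t$. It requests each server of $A(S)$ not covered by $M(S)$ with probability $1/d_t$. If it requests a free server, the two are matched. Otherwise $r_t$ is rejected.
> 2. (Only if $m>n$.) Each free server outside $A(S)$ is discarded with probability $1/d_t$.

The step is well defined. There are $\ell-\min(t,\ell)$ uncovered servers in $A(S)$, so the request probabilities sum to at most

$$
\frac{t+\ell-\min(t,\ell)}{d_t}=\frac{\max(t,\ell)}{d_t}\le\frac n{n+1}.
$$

Each step computes one maximum-weight matching, so the running time is polynomial.

### The analysis

Let $x_S(u,v)$ be the probability that $v$ requests $u$ when $S_t=S$ and $r_t=v$. A covered server can be requested by one user of $S$, with probability $t/d_t$. An uncovered server of $A(S)$ can be requested by all $t$ users, each with probability $1/d_t$. In both cases,

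$$
\sum_{v\in S}x_S(u,v)=\frac t{d_t}\qquad\text{for every }u\in A(S).\tag{1}
$$

**Lemma.** *For every $t\in\{0,\dots,n\}$, every set $S$ of $t$ users and every server $u$,*

$$
\Pr[u\text{ is free after step }t\mid S_t=S]=1-\frac tN.\tag{2}
$$

*Moreover, for every $v\in S$,*

$$
\Pr[u\text{ is matched to }v\text{ at step }t\mid S_t=S]=\frac1t\cdot\frac{d_t}N\cdot x_S(u,v).\tag{3}
$$

*Proof.* We use induction on $t$. At $t=0$ every server is free.

Let $t\ge1$, and condition on $S_t=S$ and $r_t=v$. The first $t-1$ steps are then a run of the algorithm on a uniformly random ordering of $S\setminus\{v\}$. By induction, $u$ is free before step $t$ with probability $1-(t-1)/N=d_t/N$, whatever $v$ is.

Given only $S_t=S$, the event $r_t=v$ has probability $1/t$. The request uses fresh coins, so multiplying the three probabilities gives (3).

If $u\in A(S)$, sum (3) over $v$ and apply (1): the server $u$ is matched at step $t$ with probability $1/N$. If $u\notin A(S)$, it is not requested, and it is discarded at step $t$ with probability $(d_t/N)(1/d_t)=1/N$. Either way, the probability that $u$ is free drops by exactly $1/N$. This proves (2). ∎

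**Incentive compatibility.** By (1) and (3), given $S_t=S$, each of the $\ell$ servers in $A(S)$ is matched to $r_t$ with probability $1/N$. These events are disjoint, and no other server is requested. Hence

$$
\Pr[r_t\text{ is matched}]=\frac\ell N\qquad\text{for every }t.
$$

**Competitive ratio.** Each user lies in $S_t$ with probability $t/n$. Restricting an optimal matching to the users in $S_t$ therefore shows that

$$
\mathbb E\big[w(M(S_t))\big]\ge\frac tn\,\mathrm{OPT}.\tag{4}
$$

Every edge $(u,v)$ of $M(S)$ has $x_S(u,v)=t/d_t$. By (3), given $S_t=S$, this edge is chosen at step $t$ with probability exactly $1/N$. All other edges have nonnegative weight, so

$$
\mathbb E[\mathrm{ALG}]\ \ge\ \sum_{t=1}^n\frac{\mathbb E[w(M(S_t))]}N\ \ge\ \frac{\mathrm{OPT}}{2n^2}\sum_{t=1}^n t\ =\ \frac{n+1}{4n}\,\mathrm{OPT}.
$$

This proves Theorem 1. ∎

## 3. Theorem CG follows

It remains to check that $c_k\le1/4$ for every $k$.

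For $k\ge2$, Bernoulli's inequality gives $1/p_k=(1+\frac1{k-1})^{k-1}\ge2$. Also $q_k\le1$, $y_k\ge0$ and $\alpha\ln(1/\alpha)\le1/e$. Hence $c_k\le1/(2e)<1/4$.

For $k=1$, the constant $c_1$ is the maximum of $\alpha(\ln(1/\alpha)-(1-\alpha))$. This function is positive on $(0,1)$ and tends to $0$ at both ends. Its derivative therefore vanishes at the maximum, which gives $\ln(1/\alpha)=2(1-\alpha)$. Hence $c_1=\alpha(1-\alpha)\le1/4$. ∎

## 4. A better constant from the same lemma

Chakraborty and Gupta ask whether the gap between their ratios and the one-server benchmark $1-1/\sqrt2$ can be closed. A smaller value of $N$ reaches that benchmark for every $k\ge3$. The choice $N\approx\sqrt2\,n$ is the one made in [1] for one server.

**Theorem 2.** *Let $m\le n$, and let $N$ be an integer with $m+n-1\le N\le2n$. There is a polynomial-time online algorithm that matches each arrival position with probability $m/N$ and has competitive ratio at least*

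$$
1-\frac N{4n}-\frac{n-1}{2N}.\tag{5}
$$

*In particular, an IC algorithm achieves ratio $7/24$ when $n=2m$, and ratio $1-1/\sqrt2$ whenever $n\ge(1+\sqrt2)\,m$.*

*Proof.* Keep $d_t=N-t+1$ and $A(S)=L$. Note that $d_t\ge m$ for all $t\le n$.

If $t\le d_t$, use the step of Section 2. Its request probabilities sum to at most $\max(t,m)/d_t\le1$.

If $t>d_t$, then $t>m$. So $M(S)$ covers every server and leaves $t-m$ users uncovered. In this case use the following requests.

- A covered user requests its partner with probability $1$.
- An uncovered user requests each server with probability $\dfrac{t-d_t}{d_t\,(t-m)}$.

An uncovered user's probabilities sum to $\frac m{d_t}\cdot\frac{t-d_t}{t-m}\le1$, so this step is also well defined. Each server $u$ has $\sum_v x_S(u,v)=1+(t-d_t)/d_t=t/d_t$.

Thus (1) holds at every step. The proof of the Lemma used nothing else about the values $x_S(u,v)$, and it did not use $N=2n$. So the Lemma still holds, and each position is matched with probability $m/N$ as before.

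An edge of $M(S)$ now has $x_S(u,v)=\min(1,t/d_t)$. By (3) and (4),

$$
\mathbb E[\mathrm{ALG}]\ge\frac{\mathrm{OPT}}{nN}\sum_{t=1}^n\min(t,d_t).
$$

Put $j=2n-N\ge0$. The positive values of $t-d_t=2t-N-1$ are $j-1,j-3,\dots$, and their sum is $\lfloor j^2/4\rfloor$. Therefore

$$
\sum_{t=1}^n\min(t,d_t)\ge\frac{n(n+1)}2-\frac{(2n-N)^2}4.
$$

Dividing by $nN$ gives (5).

If $n=2m$, take $N=3m$. Then (5) is at least $1-\frac38-\frac13=\frac7{24}$.

If $n\ge(1+\sqrt2)m$, take $N=\lceil\sqrt2\,n\rceil$, so that $m+n\le N\le2n$. Then

$$
\frac N{4n}\le\frac{\sqrt2}4+\frac1{4n},
\qquad
\frac{n-1}{2N}=\frac n{2N}-\frac1{2N}\le\frac{\sqrt2}4-\frac1{4n}.
$$

Hence (5) is at least $1-1/\sqrt2$. ∎
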